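\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Periodic and Aperiodic Orbits in the Plaid Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{{\bf e}}
\def\one{{\bf 1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:\/}}

\begin{document}
\maketitle

\begin{abstract}
We extend Schwartz's PET Equivalence Theorem for the plaid model to all
real parameters and all orbits, using an explicit height function. At
every irrational parameter we show that almost every orbit is periodic
and that the aperiodic set has Hausdorff dimension between $2$ and $3$.
Both bounds are attained.
\end{abstract}

\section{Introduction}

This paper is about the plaid model, a rule due to Schwartz [{\bf S1}]
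which turns several grids of lines into a family of disjoint curves in
the plane. The main result of [{\bf S1}], the PET Equivalence Theorem,
identifies these curves with certain orbits of a polyhedron exchange
transformation (PET) on a flat $3$-torus $\widehat X_P$. The PET exists
for all $P\in(0,1)$. The theorem concerns the parameters $P=2p/(p+q)$
with $pq$ even, and finitely many distinguished orbits at each of them.

Schwartz went on to prove that $\widehat X_P$ has an infinite orbit for
every irrational $P$ [{\bf S2}], and that the plaid polygons shadow the
arithmetic graphs of outer billiards on kites [{\bf S3}]. The monograph
[{\bf S4}] develops this theory and relates it to Hooper's Truchet tile
system. In [{\bf S1}] and [{\bf S2}] the irrational parameters are reached
through the PET and geometric limits, and the case when $pq$ is odd is
set aside.

We give a grid description for every $P$. It depends on an {\it offset\/}
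$a$, which ranges over a $3$ dimensional space. The offset is {\it regular\/}
if it avoids a certain countable union of planes. The definitions are in
\S 2 and \S 3.

\begin{theorem}[General PET Equivalence]
\label{equiv}
Let $P\in(0,1)$ be any real number. For each regular offset, every unit
square has $0$ or $2$ good edges. The resulting plaid paths are the level
curves of the function $H$ in Equation \ref{height}, and they give the
vector dynamics of orbits of $\widehat X_P$. Conversely, every orbit of
$\widehat X_P$ arises this way from a regular offset or a limit of
regular offsets.
\end{theorem}

The proof is a short hand calculation, and it includes the coherence of
the orientations, which in [{\bf S1}] rests on computer pictures. Its real
use is that it gives access to the whole dynamical system. Let
${\cal N}_P\subset\widehat X_P$ be the {\it aperiodic set\/}, consisting of the
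points whose orbits are well defined and infinite.

\begin{theorem}[Periodicity]
\label{per}
For every irrational $P\in(0,1)$, almost every point of $\widehat X_P$ is
periodic. For almost every offset all the plaid paths are closed, and for
every regular offset at most $48$ of them are infinite.
\end{theorem}

There are no exceptional parameters here. In Hooper's closely related
family of rectangle exchanges [{\bf H}], almost every point is periodic
for almost every parameter, but this fails on a dense set of irrational
parameters. Schwartz proved in [{\bf S5}] that almost every special outer
billiards orbit on a kite is periodic. That result is about length on a
countable union of lines, rather than volume in a PET.

One might hope to improve measure zero to dimension less than $3$. This
is true for almost every parameter and false in general. Let $p_n/q_n$ be
the continued fraction convergents of $P$, and let $\dim$ denote Hausdorff
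dimension.

\begin{theorem}[Dimension]
\label{dim}
Let $P\in(0,1)$ be irrational.
\begin{enumerate}
\item ${\cal N}_P$ has positive $2$ dimensional Hausdorff measure. In
particular, $\dim{\cal N}_P\geq 2$.
\item If $\log q_{n+1}/\log q_n\to\infty$ along a sequence of indices with
$p_n$ odd, then $\dim{\cal N}_P=2$. These parameters form a residual set.
\item If $\liminf(\log q_n)/n<\infty$, then $\dim{\cal N}_P<3$. This covers
almost every $P$, and all $P$ with bounded partial quotients.
\item For a dense set of irrational $P$ we have $\dim{\cal N}_P=3$.
\end{enumerate}
\end{theorem}

Thus the bounds $2\leq\dim{\cal N}_P\leq 3$ are both sharp. We do not know
whether every intermediate value occurs, and we have not tried to find
the best constant in place of $48$.

Several ideas are borrowed. Pete [{\bf P}] showed that the contours of
corner percolation are level curves of a sum of two walks, and our
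function $H$ is a sum of four. The use of positive slope lines together
with negative slope lines comes from [{\bf S2}]. The use of low capacity
lines as barriers comes from [{\bf S1}], and Lemma \ref{holes} is an
averaged form of the Empty Rectangle Lemma there. The comparison of
neighboring rational parameters in \S 6 is in the spirit of the Copy
Theorem of [{\bf S2}]. The Fourier argument in Lemma \ref{cob} is standard
in the study of cocycles over rotations.

The paper is organized as follows. In \S 2 we define the model and its
height function. In \S 3 we prove Theorem \ref{equiv}. In \S 4 we prove
Theorem \ref{per} and Statement 1 of Theorem \ref{dim}. Statements 2 and 3
are proved in \S 5, and Statement 4 in \S 6. Apart from the definition of
the PET, which we recall, the proofs need nothing from the earlier work on
the model.

\section{The Grid Description}

\subsection{Basic Definitions}

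Fix $P\in(0,1)$ and put $Q=2-P$ and $\alpha=P/2$. We write $\|z\|$ for the
distance from $z$ to $\Z$.

\head{Offsets}
An {\it offset\/} is a vector $a\in\R^4$ with $a_1+a_3=a_2+a_4$. We define
$$s=a_1+a_3=a_2+a_4,\qquad t=a_1-a_4=a_2-a_3,\qquad \xi(x)=Px+t.$$

\head{Lines}
The {\it grid lines\/} are the vertical and horizontal lines through points
of $\Z^2$. The vertical line at $x$ has {\it capacity\/} $\xi(x)$, and the
horizontal line at $y$ has capacity $Py+s$. There are four families of
{\it slanting lines\/}, indexed by $m\in\Z$:
$$\begin{array}{ll}
L_1(m):\ y+\xi(x)=m,\qquad & L_2(m):\ y+2x-\xi(x)=m,\\
L_3(m):\ y-\xi(x)=m, & L_4(m):\ y-2x+\xi(x)=m.
\end{array}$$
Their slopes are $-P,-Q,P,Q$. The {\it mass\/} of $L_i(m)$ is
$$u_i(m)=\alpha m+a_i.$$
The offset is {\it regular\/} if no mass is an integer.

For $(x,y)\in\Z^2$, let $n=n(x)=\fl{\xi(x)}$ and define
\begin{equation}
\label{index}
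\begin{array}{ll}
m_1=y+n,\qquad & m_2=y+2x-n-1,\\
m_3=y-n-1, & m_4=y-2x+n.
\end{array}
\end{equation}
We say that $L_i(m)$ {\it crosses\/} a unit edge if $m_i<m$ at one endpoint
and $m_i\geq m$ at the other. This is the usual meaning, together with a
rule for breaking ties when $\xi(x)\in\Z$.

\head{Light Points}
Let $a$ be regular. Each crossing of an edge by a line of family $1$ or $2$
is an {\it intersection point\/}. Let $u$ be the mass of the slanting line
and $c$ the capacity of the grid line. The point is {\it light\/} if, mod
$1$, the number $u$ lies strictly between $0$ and the representative of $c$
in $[-1/2,1/2)$. An edge is {\it good\/} if it has exactly one light point.
The set of good edges is the {\it picture\/}.

When $P=2p/(p+q)$ with $pq$ even, and all $a_i=1/2$, this is the model of
[{\bf S1}]. Our masses and capacities are half the values of the functions
$F_P,F_Q,F_H,F_V$ used there.

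\subsection{The Height Function}

Define $G_i:\Z\to\Z$ by $G_i(0)=0$ and
$$G_i(m)-G_i(m-1)=(-1)^m\fl{u_i(m)}.$$
The {\it height function\/} on $\Z^2$ is
\begin{equation}
\label{height}
H=G_1(m_1)+G_2(m_2)-G_3(m_3)-G_4(m_4).
\end{equation}

\begin{lemma}
\label{ht}
For a regular offset, $H$ changes by $\pm1$ along a good edge and by $0$
along any other edge. In particular, an edge is good if and only if
$\sum\fl{u}$, taken over the masses of all slanting lines crossing it, is
odd.
\end{lemma}

\startproof
From Equation \ref{index} we can list the lines crossing an edge. There are
always two intersection points, with indices of opposite parity. Each comes
with a {\it partner\/}, a line of family $3$ or $4$ whose index has the
same parity as its own.
\begin{itemize}
\item On the edge from $(x,y)$ to $(x,y+1)$ we have $L_1(y+n+1)$ with
partner $L_4(y-2x+n+1)$, and $L_2(y+2x-n)$ with partner $L_3(y-n)$.
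\item On the edge from $(x,y)$ to $(x+1,y)$ we have $L_2(y+2x-n)$. We also
have $L_2(y+2x-n+1)$ if $n(x+1)=n$, and $L_1(y+n+1)$ if $n(x+1)=n+1$. The
partners of $L_1(m)$ and $L_2(m)$ are $L_3(2y-m)$ and $L_4(2y-m)$.
\end{itemize}
Let $u$ be the mass at an intersection point and $u'$ the mass of the
partner. The capacity is $c=u-u'$ in the vertical case and $c=u+u'$ in the
horizontal case. Moving up or to the right, the increment of $H$ is
\begin{equation}
\label{inc}
\sum(-1)^m(\fl u-\fl{u'})\qquad{\rm or}\qquad\sum(-1)^m(\fl u+\fl{u'})
\end{equation}
respectively, summed over the two intersection points. Now consider
$$\lambda(u,c)=1+\fl u+\fl{c-u}-\fl{c+1/2}.$$
This has period $1$ in both variables. For $c\in[-1/2,1/2)$ it equals the
sign of $c$ at a light point and $0$ otherwise. In both cases of Equation
\ref{inc}, the bracket differs from $\lambda(u,c)$ by a quantity depending
only on $c$. This quantity cancels because the two signs $(-1)^m$ are
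opposite. So the increment is $\sum(-1)^m\lambda(u,c)$, and the lemma
follows.
\endproof

\begin{lemma}[Stability]
\label{stab}
Let the offset move along a segment on which no mass $u_i(m)$ with
$|m|\leq M$ is an integer. If a lattice point has all $|m_i|<M$ throughout,
then its height stays constant.
\end{lemma}

\startproof
The height of $(x,y)$ could only change when $\xi(x)$ passes through an
integer $n$. Up to sign, the change is
$$\big(\fl{u_1(y+n)}-\fl{u_4(y-2x+n)}\big)-\big(\fl{u_2(y+2x-n)}-\fl{u_3(y-n)}\big).$$
In each bracket the two masses differ by $\xi(x)=n$, so this is $n-n=0$.
\endproof

\subsection{Symmetries and Limits}
\label{symm}

Let $\one=(1,1,1,1)$. The following facts are immediate from the formulas.
Adding $\one$ to the offset does not change the picture. Adding
$\alpha\one$ translates the picture down by one unit. If $\xi$ takes no
integer value on $\Z$, then replacing $a$ by $(a_3,a_4,a_1,a_2)$ reflects the
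picture in the $y$-axis, swapping families $1,3$ and families $2,4$.

For any $a$, the pictures of the regular offsets $a+r\one$ converge on
finite sets as $r\downarrow0$, and also as $r\uparrow0$. We call the
results the two {\it limit pictures\/} of $a$. For regular $a$ both are
the picture of $a$. If $P$ is irrational, each family has at most one
integer mass, so the height function of a limit picture differs from
Equation \ref{height} by at most $4$.

\section{The Tile Description}

\subsection{The PET}

We recall the construction from [{\bf S1}]. The torus $\widehat X_P$ is the
quotient of $\R^3$ by the lattice generated by $(4,2P,2P)$, $(0,2,0)$ and
$(0,0,2)$. Given a point of $\R^3$, subtract $j(2,P,P)$ for a suitable
integer $j$ to bring it into the form
$$(2f-1,\ 2\gamma-1,\ 2\beta-1),\qquad f\in[0,1).$$
The coordinates $\beta,\gamma$ are taken mod $1$, and the parity of $j$
distinguishes the two {\it sheets\/} of $\widehat X_P$.

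To each side $e\in\{W,E,S,N\}$ of a square we attach two arcs
$I_e,J_e\subset\R/\Z$. In the following table, $(b,b')$ is the arc running in
the positive direction from $b$ to $b'$, and $I_e$ is listed first.
{\small
$$\begin{array}{c|c|c|c}
 & 0<f<\alpha & \alpha<f<1-\alpha & 1-\alpha<f<1\\ \hline
W & (f-\alpha,0),\ (f-\alpha,0) & (\alpha,f),\ (\alpha,f) & (\alpha,f),\ (\alpha,f)\\
E & (f,-\alpha),\ (f,-\alpha) & (f,-\alpha),\ (f,-\alpha) & (0,f+\alpha),\ (0,f+\alpha)\\
S & (0,f),\ (-\alpha,f-\alpha) & (0,\alpha),\ (-\alpha,0) & (f+\alpha,\alpha),\ (f,0)\\
N & (-\alpha,f-\alpha),\ (0,f) & (-\alpha,0),\ (0,\alpha) & (f,0),\ (f+\alpha,\alpha)
\end{array}$$}%
In each of the three {\it zones\/}, the arcs $I_e$ partition the circle, and
so do the arcs $J_e$. They are the rows and columns of the checkerboards in
[{\bf S1}, \S 3.4].

Suppose $\beta\in I_e$ and $\gamma\in J_{e'}$. If $e=e'$ we assign the empty
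tile. Otherwise we assign the tile with a connector joining side $e$ to
side $e'$. We direct it from $e$ to $e'$ when $j$ is even, and the other way
when $j$ is odd. (The choice of direction has no effect on which orbits are
periodic.) This divides $\widehat X_P$ into $13$ closed polyhedral regions.
Let
$$\Xi(x,y)=(2Px+2y,\ 2Px,\ 2Px+2Py).$$
On the interior of a region the PET is translation by $\Xi(v)$, where $v$ is
the outward unit normal to the side through which the connector exits, and
$v=0$ for the empty tile. The {\it vector dynamics\/} of an orbit is the
path obtained by adding up its successive vectors $v$.

\subsection{Proof of Theorem \ref{equiv}}

Define the classifying map for the offset $a$ by
\begin{equation}
\label{class}
\Xi_a=\Xi+(2t,\ 1-2a_4,\ 2a_2-1).
\end{equation}

\begin{lemma}
\label{iso}
Let $a$ be regular and let $z$ be the center of a unit square. Then
$\Xi_a(z)$ lies in the interior of a region. The connector of the assigned
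tile joins the good edges of the square, and has the larger value of $H$ on
its right. If the tile is empty, there are no good edges.
\end{lemma}

\startproof
By the Stability Lemma, the heights of the four corners are constant for
offsets near $a$. So it suffices to treat the case when $\Xi_a(z)$ is not on
the boundary of a zone.

Write $z=(x+1/2,y+1/2)$ and $k=\fl{\xi(x+1/2)}$. Subtracting
$(k+y+1)(2,P,P)$ from $\Xi_a(z)$, we find
$$f=\xi(x+1/2)-k,\qquad\beta=u_2(y+2x-k+1),\qquad\gamma=-u_4(y-2x+k),$$
the last two mod $1$. Use these formulas to lift $\beta$ and $\gamma$ to
$\R$. For $i\in\Z$ we then have
$$\begin{array}{ll}
u_1(y+k+1+i)=f-\gamma+i\alpha+k,\quad & u_2(y+2x-k+1+i)=\beta+i\alpha,\\
u_3(y-k+i)=\beta-f+i\alpha-k, & u_4(y-2x+k+i)=-\gamma+i\alpha.
\end{array}$$
In the three zones, $(n(x),n(x+1))$ equals $(k-1,k)$, $(k,k)$ and $(k,k+1)$
respectively. Substitute into Equation \ref{inc}. Going clockwise around
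the square, the increment of $H$ is $(-1)^{y+k}$ times the following.
$$\begin{array}{ll}
W,\ {\rm zone}\ 1: & \fl{\beta-f+\alpha}-\fl{\beta}-\fl{-\gamma}+\fl{f-\alpha-\gamma}\\
W,\ {\rm zones}\ 2,3: & \fl{\beta-\alpha}-\fl{\beta-f}-\fl{f-\gamma}+\fl{\alpha-\gamma}\\
E,\ {\rm zones}\ 1,2: & \fl{\beta-f}-\fl{\beta+\alpha}-\fl{-\alpha-\gamma}+\fl{f-\gamma}\\
E,\ {\rm zone}\ 3: & \fl{\beta}-\fl{\beta-f-\alpha}-\fl{f+\alpha-\gamma}+\fl{-\gamma}\\
S,\ {\rm zone}\ 1: & \fl{\beta}-\fl{\beta-f}-\fl{f-\alpha-\gamma}+\fl{-\alpha-\gamma}\\
S,\ {\rm zone}\ 2: & \fl{\beta}-\fl{\beta-\alpha}-\fl{-\gamma}+\fl{-\alpha-\gamma}\\
S,\ {\rm zone}\ 3: & \fl{\beta-f-\alpha}-\fl{\beta-\alpha}-\fl{-\gamma}+\fl{f-\gamma}
\end{array}$$
For $N$, replace $\beta,\gamma$ by $\beta+\alpha,\gamma-\alpha$ in the entry for $S$.

Every entry has the form
$\fl{\beta-b}-\fl{\beta-b'}-\fl{g'-\gamma}+\fl{g-\gamma}$, where $(b,b')$ and
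$(g,g')$ are the arcs in the table and $b'-b=g'-g$. Hence the increment
along side $e$ is
$$(-1)^{y+k}\big(1_{I_e}(\beta)-1_{J_e}(\gamma)\big).$$
Since $\beta$ lies in exactly one arc $I_e$, and $\gamma$ in exactly one arc
$J_{e'}$, and the sheet is given by the parity of $k+y+1$, the result
follows from Lemma \ref{ht}.
\endproof

So each square has $0$ or $2$ good edges. The connectors join up into
disjoint embedded {\it plaid paths\/}, each closed or infinite in both
directions. Along a path, $H$ is constant on the right and is constant and
one less on the left. In particular the directions are coherent. Since
$\Xi_a$ is affine with linear part $\Xi$, it carries the motion along a path
to the PET.

Call $[0,1]^2$ the {\it basic tile\/}. The map $a\mapsto\Xi_a(1/2,1/2)$ is an
affine isomorphism from the space of offsets to $\R^3$, so every point of
$\widehat X_P$ comes from some $a$. If its orbit is well defined, then each
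finite piece of the itinerary survives small perturbations. The orbit
therefore traces the path through the basic tile in either limit picture of
$a$. This proves Theorem \ref{equiv}.

\head{A Reduction}
Let $P$ be irrational. Then $\Xi:\Z^2\to\widehat X_P$ is injective, so
infinite orbits correspond to infinite paths. Let $B_P$ be the set of
regular offsets for which the basic tile lies on an infinite path. The set
${\cal N}_P$ consists of the image of $B_P$ together with a subset of a
countable union of planes. So we may prove our results for $B_P$. For upper
bounds we may restrict to the cube
$${\cal K}=\{|t|,|s|,|a_1|\leq4\},$$
which maps onto $\widehat X_P$.

\section{The Distribution of Infinite Paths}

\subsection{Thin Lines}

In \S 4 and \S 5, $P$ is irrational, $p/q$ is a convergent of $P$ with
$q\geq2$, and $\delta=qP-p$. For a function $g$ on $\R/\Z$ we write
$g_N(b)=\sum_{j=0}^{N-1}g(b+jP)$. We use these classical facts; see
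[{\bf Sch}, Chapter I] and [{\bf He}, Chapter VI].
\begin{itemize}
\item If $\hat q$ is the next denominator, then
$1/(2\hat q)<|\delta|<1/\hat q$.
\item Taken mod $1$, any $q$ consecutive terms of a progression $b+jP$ are
more than $1/(2q)$ apart, and come closer than $1/q$ to every point.
\item Of any two consecutive convergents, one has $q|\delta|<1/2$ (Vahlen).
Of any three, one has $q|\delta|<1/\sqrt5$ (Borel).
\item $|g_q-q\int g|\leq{\rm Var}(g)$ (the Denjoy--Koksma inequality).
\end{itemize}

Call a grid line $q$-{\it thin\/} if its capacity $c$ satisfies $\|c\|<1/q$.
Any $q$ consecutive parallel grid lines include a thin one. So we can choose
thin lines $x=x_\pm$ and $y=y_\pm$ with $\pm x_\pm,\pm y_\pm\in(q/2,3q/2]$,
and we choose $y_+=y_+(q)$ depending only on $q$ and $s$. These lines bound
the $q$-{\it box\/}.

\begin{lemma}
\label{box}
Any picture or limit picture has at most $48$ infinite paths. If it has
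one, then $H(0,y_+(q))$ is bounded as $q\to\infty$. If $a\in B_P$, then
$|H(0,y_+(q))-H(0,0)|\leq49$.
\end{lemma}

\startproof
Consider $q$ consecutive edges on a thin line. They are crossed by at most
$2q$ consecutive lines from each of the first two families. The masses form
four progressions of step $P$ and length at most $q$. Each progression has
at most two terms in an interval shorter than $1/q$. So there are at most $8$
light points. The sides of the box have length at most $3q$, so its boundary
has at most $96$ good edges. Thinness is an open condition, so this holds
for limit pictures too.

An infinite path crosses the boundary of every large box at least twice,
which gives the first claim. Also, $H$ varies by at most $48$ on the
boundary, and it takes there the two values which flank the path. This
gives the other claims.
\endproof

\subsection{Coboundaries}

Let $\phi(b)=\fl{b+P}-\fl{b+\alpha}$, the indicator of $[-P,-\alpha)$ mod $1$.
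Grouping terms in pairs gives
$\sum_{m=1}^{2N}(-1)^m\fl{\alpha m+b}=\phi_N(b)$. The differences
$\fl{u_1(m)}-\fl{u_4(m)}$ and $\fl{u_2(m)}-\fl{u_3(m)}$ are bounded by
$|t|+1$, so shifting the range of summation in Equation \ref{height} yields
\begin{equation}
\label{sum}
H(0,2N)-H(0,0)=\phi_N(a_1)+\phi_N(a_2)-\phi_N(a_3)-\phi_N(a_4)+O(1).
\end{equation}
The error is uniform for bounded $t$.

Let $\cal O$ be the set of denominators of convergents with $p$ odd and
$q|\delta|\leq1/2$. This set is infinite. Indeed, infinitely many $p_n$ are
odd. If such a convergent has $q_n|\delta_n|>1/2$, then both its neighbors
have $q|\delta|<1/2$. Moreover $q_{n+1}<2q_n$, so $p_{n+1}=p_n+p_{n-1}$, and
one of the neighbors has odd numerator.

Write $\e(z)=\exp(2\pi iz)$. Call $\psi$ a {\it coboundary\/} if
$\psi(b)=g(b+P)-g(b)$ almost everywhere for some measurable $g:\R/\Z\to\R$.

\begin{lemma}
\label{cob}
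Let $\psi(b)=\sum c_j\phi(b+\theta_j)$ be a finite sum with $\sum c_j=0$. If
$\psi$ is a coboundary, then $E(q)=\sum c_j\e(q\theta_j)$ tends to $0$ along
$\cal O$.
\end{lemma}

\startproof
The function $\psi_q(b)=g(b+\delta)-g(b)$ tends to $0$ in measure. It is
uniformly bounded by the Denjoy--Koksma inequality, so it tends to $0$ in
$L^1$. Its $q$th Fourier coefficient has modulus
$$|E(q)|\cdot\frac{|\sin\pi q\alpha|}{\pi q}\cdot
\frac{|\sin\pi q\delta|}{|\sin\pi\delta|}.$$
For $q\in\cal O$ the last factor is at least $2q/\pi$. Also
$q\alpha=(p+\delta)/2$ with $p$ odd, so $|\sin\pi q\alpha|\to1$.
\endproof

\subsection{Proof of the Periodicity Theorem}

Let $Z$ be the set of $s$ such that $\e(qs)\to1$ along $\cal O$. It has
measure zero, because $\int_{Z\cap[0,1]}\e(qs)\,ds$ tends both to the measure
of $Z\cap[0,1]$ and, by the Riemann--Lebesgue Lemma, to $0$.

\begin{lemma}
\label{key}
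Fix $s\notin Z$, and fix any value $b_0$ for one of the coordinates
$a_1,a_2$. For almost every value $b$ of the other, neither limit picture
has an infinite path.
\end{lemma}

\startproof
Let $F_N(b)=\phi_N(b)-\phi_N(s-b)$ and $N=\fl{y_+(q)/2}$. Pass to a
subsequence of denominators along which $y_+(q)$ has constant parity and
$NP$ converges mod $1$ to some $\theta$. Thinness gives $2\theta+s\equiv0$ or
$-P$ mod $1$. By Lemma \ref{box} and Equation \ref{sum}, an infinite path
forces the sequence $F_N(b_0)+F_N(b)$ to be bounded. Suppose this happens
for a set of $b$ of positive measure. We have
$$F_N(b+P)-F_N(b)=\phi(b+NP)-\phi(b)-\phi(s-b-P)+\phi(s-b-P+NP).$$
The right side is bounded, so our set is invariant under rotation by $P$
and has full measure. Since $\phi(-z)=\phi(z-3\alpha)$ almost everywhere, for
almost every $b$ the right side is eventually equal to
$$\psi(b)=\phi(b+\theta)-\phi(b)-\phi(b-s-\alpha)+\phi(b-s-\alpha-\theta).$$
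Taking $g(b)=\limsup(F_N(b_0)+F_N(b))$, we see that $\psi$ is a coboundary.
Along $\cal O$ we have $\e(q\alpha)\to-1$ and $\e(2q\theta+qs)\to1$. Hence
$$E(q)=\e(q\theta)-1+\e(-qs)-\e(-qs-q\theta)+o(1)=\e(-qs)-1+o(1).$$
Lemma \ref{cob} now says that $s\in Z$, a contradiction.
\endproof

The numbers $(s,a_1,a_2)$ are coordinates on the space of offsets. By
Fubini's Theorem, almost every offset has no infinite path. Together with
Lemma \ref{box} this proves Theorem \ref{per}.

\subsection{Many Infinite Orbits}

As Schwartz points out in [{\bf S2}], the difficulty in getting an infinite
orbit by compactness is that the limit may lie on a wall. We get around this
because Lemma \ref{key} holds for {\it every\/} $b_0$.

The irregular offsets form countably many planes, on each of which some
$a_i$ is constant. If $i=1,3$, then $(s,a_2)$ are coordinates on the plane and
$a_1$ depends only on $s$. If $i=2,4$, the same holds with $a_1,a_2$ swapped.
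By Lemma \ref{key}, almost every point {\it of each such plane\/} has no
infinite path in either limit picture.

Let $\sigma=a_1-a_2$. The fibers of $a\mapsto(t,\sigma)$ are the lines
parallel to $\one$, and they are transverse to all these planes. So almost
every fiber contains no irregular offset whose limit pictures have an
infinite path. The following lemma then shows that $B_P$ projects onto a
set of full measure in the $(t,\sigma)$ plane. This proves Statement 1 of
Theorem \ref{dim}.

\begin{lemma}
Almost every fiber contains an offset having a limit picture with an
infinite path through the basic tile.
\end{lemma}

\startproof
The sum in Equation \ref{sum} is $\psi_N(a_1)$, where
$$\psi(b)=\phi(b)+\phi(b-\sigma)-\phi(b-\sigma-t)-\phi(b-t).$$
Here $E(q)=(1-\e(-qt))(1+\e(-q\sigma))$. The Riemann--Lebesgue argument used
for $Z$ shows that $E(q)\to0$ along $\cal O$ only for a null set of
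$(t,\sigma)$. Off this set $\psi$ is not a coboundary. It follows that
$\psi_N(b)$ is unbounded for almost every $b$. Otherwise it would be bounded
for almost every $b$, by ergodicity, and $g=-\limsup\psi_N$ would make
$\psi$ a coboundary.

So the fiber contains a regular offset $a$ for which $H$ is unbounded on the
$y$-axis. The paths crossing the axis then have unbounded diameter. For if
they all had diameter at most $D$, they would be closed, and only those
within $D$ of $(0,0)$ or $(0,y)$ could contribute to $H(0,y)-H(0,0)$.

Translating vertically as in \S\ref{symm}, we get offsets $a+r_j\one$ with
$r_j\in[0,1)$ whose path through the basic tile has diameter at least $j$.
Along a monotone subsequence of $\{r_j\}$ the pictures converge to a limit
picture of the required kind.
\endproof

\section{Upper Bounds on the Dimension}

We use the coordinates $(t,s,a_1)$ on $\cal K$. All implied constants in
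this chapter are absolute unless we say otherwise.

\subsection{Odd Convergents}

\begin{lemma}
\label{odd}
Suppose $p$ is odd and the next denominator $\hat q$ is at least $q^3$. Then
$B_P\cap\cal K$ can be covered by $O(q^4\hat q^2)$ cubes of side $1/\hat q$.
\end{lemma}

\startproof
We may assume that $q$ is large. Let $w(z)$ be $1$ on $[0,1/2)$ and $-1$ on
$[1/2,1)$, extended periodically, so that $\int_0^zw=\|z\|$. If $b$ is farther
than $|\delta|$ from $\Z/(2q)$, then replacing $P$ by $p/q$ changes none of the
floors in $\phi_q(b)$. Hermite's identity then gives
$$\phi_q(b)=\fl{qb+p}-\fl{qb+p/2}=(p+w(qb))/2.$$
For $N\leq\hat q$, break $\phi_N(b)$ into blocks $\phi_q(b+i\delta)$. Since
$N|\delta|<1$, the formula applies to all but $O(1)$ of the blocks. Comparing
the sum with an integral, we get
$$\phi_N(b)=\frac{Np}{2q}+\frac{\|qb+N\delta\|-\|qb\|}{2q\delta}+O(q).$$
Take $N=\fl{y_+(\hat q)/2}$. Thinness gives $\|2N\delta+qs\|=O(q/\hat q)$.
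Therefore $\|qa_1+N\delta\|$ and $\|qa_3+N\delta\|$ differ by $O(q/\hat q)$, and
likewise for $a_2,a_4$. By Equation \ref{sum} and Lemma \ref{box}, every
$a\in B_P\cap\cal K$ satisfies
$$\Phi(a):=\|qa_1\|+\|qa_2\|-\|qa_3\|-\|qa_4\|=O(q^2/\hat q).$$

The planes $2qa_i\in\Z$ cut $\cal K$ into $O(q^3)$ convex pieces. On each
piece the signs $w_i=w(qa_i)$ are constant and $\Phi$ is affine. Unless
\begin{equation}
\label{flat}
w_1=w_4=-w_2=-w_3,
\end{equation}
the gradient of $\Phi$ has size comparable to $q$. In that case $B_P$ meets
the piece in a subset of a slab of width $O(q/\hat q)$, which we can cover by
$O(q\hat q^2)$ cubes.

Now suppose Equation \ref{flat} holds. Consider first the parameter $p/q$.
One vertical line in every $q$ has capacity $c$ mod $1$, where $c\equiv t$ mod
$1/q$ and $|c|\leq1/(2q)$. Since $a_1-c\equiv a_4$ mod $1/q$ and $w_1=w_4$, the
segment from $a_1$ to $a_1-c$ misses $\Z/(2q)$. All masses in family $1$ lie in
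$a_1+\Z/(2q)$, so none of them lies between $0$ and $c$ mod $1$. Family $2$
is handled by $w_2=w_3$. So these vertical lines have no light points. In the
same way, $w_1=-w_3$ and $w_2=-w_4$ show that one horizontal line in every $q$
has no light points.

Thus the basic tile lies in a square of side $q$ with no light point on its
boundary. Returning from $p/q$ to $P$ changes the relevant masses and
capacities by $O(1/\hat q)$. So this square still traps the basic tile unless
$a$ is within $O(1/\hat q)$ of one of the $O(q)$ planes above. Such offsets are
covered by $O(q\hat q^2)$ cubes.
\endproof

Under the hypothesis of Statement 2, Lemma \ref{odd} gives $\dim B_P\cap{\cal K}\leq2$,
and Statement 1 gives equality. The hypothesis holds for any irrational $P$
such that, for every $k$, there is a reduced fraction with $p$ odd, $q>k$ and
$|P-p/q|<q^{-k}$. This is a residual condition. Statement 2 is proved.

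\subsection{Holes}

\begin{lemma}
\label{holes}
There is a constant $\kappa>0$ such that, for large $j$, every cube of side
$300/q_j$ in $\cal K$ contains a cube of side $\kappa/q_{j+16}$ disjoint from
$B_P$.
\end{lemma}

\startproof
By Borel's Theorem and the inequality $q_{n+2}\geq2q_n$, there is a convergent
with $100q_j\leq q\leq q_{j+16}$ and $q|\delta|<0.45$. Start at the center of the
cube. After moving $t$ and $s$ by less than $1/q$, we can find integers
$x_0,y_0\in(-q,0]$ with
$$\xi(x_0)\equiv Py_0+s\equiv-\delta/2\pmod1.$$
The square $R=[x_0,x_0+q]\times[y_0,y_0+q]$ contains the basic tile, and its
sides have capacities $\pm\delta/2$. Fix these $t,s$ and let $a_1$ range over
the central interval $J$ of length $\eta=100/q_j$. Note that $a_2=s+t-a_1$.

There are $8q$ intersection points on $\partial R$. Each is light when $a_1$ is in
a certain arc of length $|\delta|/2$. The points form $8$ runs of consecutive
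indices, one for each side and family. By the Denjoy--Koksma inequality, out of
$2q_j$ consecutive indices at most
$2\big(q_j(\eta+|\delta|/2)+2\big)\leq206$ have their arc meeting $J$. So at most
$206(4q/q_j+8)<841q/q_j$ arcs meet $J$. The integral over $J$ of the number of
light points is therefore less than
$$\frac{841q}{q_j}\cdot\frac{|\delta|}2<1.9\,\eta.$$
The number of good edges on $\partial R$ is even. So it is zero for a subset of $J$
of measure at least $\eta/20$.

The same count shows that there are $O(q/q_j)$ values of $a_1$ within $1/q$ of
$J$ at which some $u_i(m)$ with $|m|\leq20q$ is an integer. If $\kappa$ is small,
our subset has a point at distance at least $3\kappa/q$ from all these values. By
the Stability Lemma, $\partial R$ has no good edge for any regular offset in the
cube of side $\kappa/q$ centered at this point.
\endproof

Let $8^k\rho(k)$ be the number of dyadic cubes of side $2^{-k}$ in $\cal K$ which
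meet $B_P$. The function $\rho$ is nonincreasing. Put
$k_j=\fl{\log_2(q_j/300)}$. By Lemma \ref{holes} there is an absolute constant $M$
such that, for large $j$, each dyadic cube of generation $k_j$ contains one of
generation $k_{j+M}$ which misses $B_P$. Thus
$$\rho(k_{j+M})\leq(1-8^{-h_j})\rho(k_j),\qquad h_j=k_{j+M}-k_j.$$
Suppose $\log q_n\leq Cn$ for infinitely many $n$. For such $n$, the numbers $h_j$
with $j=M,2M,\dots\leq n-M$ have sum $O(Cn)$. So at least half of them are bounded
in terms of $C$. Hence $\rho(k_n)$ is exponentially small in $n$, while
$k_n=O(Cn)$. The lower box dimension of $B_P\cap\cal K$ is therefore less than
$3$. Finally, $\log q_n=O(n)$ for almost every $P$ [{\bf K}, Theorem 31]. This
proves Statement 3.

\section{The Snake Construction}

In this chapter we prove Statement 4. At a suitable rational parameter the
picture contains a stack of parallel infinite paths. We will see that at a
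nearby rational parameter, a wedge of these paths is joined up into a single
path which snakes back and forth.

\subsection{Cells and Strands}

Let $\alpha=r/\omega\in(0,1/2)$ be in lowest terms, with $\omega$ odd. Consider
the offsets for which $\omega a_i\equiv v_i$ mod $1$, where
$$v_1,v_3\in(0,1),\qquad v_2,v_4\in(-1,0),\qquad v_1+v_3=v_2+v_4+1.$$
The components of this set are open tetrahedra, which we call
$\omega$-{\it cells\/}. They are the translates of one another by the offsets in
$\Z^4/\omega$. All offsets in a cell are regular and have the same picture. The
picture is invariant under translation by $(0,\omega)$.

Call $L_i(m)$ {\it faint\/} if its mass is $v_i/\omega$ mod $1$. We give types to
certain grid lines according to their capacity mod $1$:
$$\begin{array}{c|cc}
 & {\rm vertical} & {\rm horizontal}\\ \hline
{\rm type}\ 1 & (v_1-v_4)/\omega & (v_1+v_3)/\omega\\
{\rm type}\ 2 & (v_2-v_3)/\omega & (v_2+v_4)/\omega
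\end{array}$$
Each of these kinds of line, faint or typed, makes up one residue class mod
$\omega$. The masses in family $i$ lie in $(v_i+\Z)/\omega$. Since $v_2+1$ exceeds
both $v_1-v_4$ and $v_1+v_3$, and $v_1-1$ is less than both $v_2-v_3$ and
$v_2+v_4$, we have the following rule. {\it On a grid line of type $j$, the light
points are exactly the crossings with the faint lines of family $j$.\/} These
points lie on distinct edges, and their partners are faint.

A {\it strand\/} is a path which crosses a type $1$ vertical line. The type $1$
lines cut the plane into squares of side $\omega$, arranged in {\it columns\/}. Call
the vertices of these squares {\it corners\/}. Two points are {\it linked\/} if they
can be joined without touching a plaid path.

Each vertical side of a square has one good edge. The light points on a type $1$
horizontal line are $\omega/P$ apart, so a horizontal side has at most one good
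edge. By periodicity, all the squares in a column look alike. Call the column
{\it plain\/} if its horizontal sides have no good edge, and {\it crossed\/}
otherwise. Out of $k$ consecutive columns at most $Pk+1$ are crossed.

\begin{lemma}
\label{strand}
The strands are infinite, and are the translates of one of them by $(0,\omega)\Z$.
Each crosses every vertical line of type $1$ or $2$ exactly once. Every other path
is closed and misses these lines. In a crossed column, one of the two diagonal
pairs of corners is linked inside each square, the same pair throughout the
column.
\end{lemma}

\startproof
In a plain column, an arc joins the left and right sides of each square. In a
crossed column, two disjoint arcs join the four sides in pairs. They join left to
bottom and top to right, or else left to top and bottom to right. This gives the
last claim. In all cases, a path entering a column on the left leaves it on the
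right. So a strand crosses each type $1$ vertical line once, and periodicity shows
that the strands are translates of each other. A type $2$ vertical line has only
one good edge per period, so the strands use up all its good edges, one each. Any
other path is confined to a column, between two consecutive strands.
\endproof

Call a cell {\it live\/} if the basic tile lies on a strand. There are live cells in
the region $0<t<1$. Indeed, take any cell there and translate its picture
vertically as in \S\ref{symm}.

\subsection{The Snake Lemma}

\begin{lemma}[Snake]
\label{snake}
For each compact interval $I\subset(0,1)$ there are $c,C>0$ with the following
property. Let $\alpha=r/\omega$ and $\alpha'=r'/\omega'$ have odd denominators, with
$$2\alpha,2\alpha'\in I,\qquad r'\omega-r\omega'=1,\qquad\omega'\geq C\omega.$$
Then every live $\omega$-cell in the region $0<t<1$ contains the closures of at
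least $c(\omega'/\omega)^3$ live $\omega'$-cells.
\end{lemma}

We prove this in several steps, taking $C$ as large as needed. Unprimed terms
refer to $\alpha$. Let $\epsilon=(1-\max I)/1000$. Let $D$ be the compact part of
the given cell where
$$v_2,v_4\in[-2\epsilon,-\epsilon],\qquad v_1\in[0.4,0.6].$$
Consider an offset in $D$ which lies in an $\omega'$-cell. Passing from $\alpha$ to
$\alpha'$ adds $m/(\omega\omega')$ to the mass of $L_i(m)$. For $i=2,4$ let $\mu_i$ be
the largest index less than $|v_i|\omega'$ of a faint line in family $i$. The
$\alpha'$-mass of $L_i(\mu_i)$ lies in $(-1/\omega',0)$ mod $1$. So this line is also
faint for $\alpha'$, and $\mu_i$ is constant on any $\omega'$-cell inside $D$.

Translation by $(1,1,0,0)/\omega'$ permutes the $\omega'$-cells. Within $D$ it lowers
$\mu_2$ by the odd number $\omega$ and fixes $\mu_4$. So $D$ contains at least
$c(\omega'/\omega)^3$ of the $\omega'$-cells having $\mu_2\equiv\mu_4$ mod $2$. We fix an
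offset in one of these and show that its cell is live.

\head{Comparing the Pictures}
We work in the window $\Omega$ given by $|x|,|y|\leq\omega'/100$. There
$\omega\xi(x)\equiv v_1-v_4$ mod $1$, and it changes by at most $0.02$ when we pass to
$\alpha'$. So $n(x)$ and the indices $m_i$ are the same for both parameters. They
satisfy $|m_i|\leq\omega'/20$, so each relevant mass changes by at most $1/(20\omega)$.
Hence the only floors which change belong to the faint lines $L_i(m)$ with $i=2,4$
and $m>\mu_i$. Each of these changes by $1$. Call these lines {\it switched\/}.

By Lemma \ref{ht}, an edge of $\Omega$ changes status if and only if it is crossed by
an odd number of switched lines. In particular, the two pictures agree on all edges
with endpoints in the wedge
$$S=\{z\in\Z^2\cap\Omega:\ m_2(z)<\mu_2+\omega,\ \ m_4(z)<\mu_4+\omega\}.$$
This wedge contains all lattice points within $20\omega$ of the origin.

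Let $y_*=(\mu_2+\mu_4)/2$. The $\alpha'$-capacity of the line $y=y_*$ is the sum of the
$\alpha'$-masses of $L_2(\mu_2)$ and $L_4(\mu_4)$. So it has type $2$ for $\alpha'$. It has
exactly one $\alpha'$-good edge $e_*$ in $\Omega$, namely the one crossed by
$L_2(\mu_2)$ and its partner $L_4(\mu_4)$. Let $R_-$ and $R_+$ be the parts of this line
in $\Omega$ to the left and right of $e_*$.

\begin{lemma}
\label{apex}
The edge $e_*$ is crossed by a strand of the $\alpha'$-picture.
\end{lemma}

\startproof
For $\alpha'$, the capacities of the two types of vertical line differ by $1/\omega'$.
Since $2r'\cdot(\omega'-\omega)/2\equiv-1$ mod $\omega'$, these lines alternate with gaps
$(\omega'\pm\omega)/2$. By Lemma \ref{strand}, a path through $e_*$ which is not a strand
is closed and stays in one gap. It must then cross $y=y_*$ a second time in that gap.
But the light points on this line are $\omega'/Q'$ apart, where $Q'=2-2\alpha'$, and this
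exceeds $(\omega'+\omega)/2$ when $C$ is large.
\endproof

Define the {\it depth\/} of a corner $z$ to be
$$d(z)=\lceil(\mu_4-m_4(z))/\omega\rceil.$$
Thus $d(z)\geq0$ exactly when $m_4(z)<\mu_4+\omega$.

\begin{lemma}
\label{left}
Every corner of even depth within $10\omega$ of the origin is linked to $R_-$ in the
$\alpha'$-picture.
\end{lemma}

\startproof
Moving up by $\omega$ lowers the depth by $1$. To understand horizontal moves, note that
$m_1=m_4+2x$, and that $L_1(\mu_4+2x)$ is faint when $x$ gives a type $1$ vertical line.
Writing $d=\lceil(\mu_4+2x-m_1)/\omega\rceil$, we see that moving left by $\omega$ lowers the
depth by $2$ across a plain column and by $1$ across a crossed one.

In the $\alpha$-picture, each corner $z$ is linked to a corner $z'$ on the next type $1$
vertical line to the left. In a plain column, $z'=z-(\omega,0)$ and the depth drops by $2$.
In a crossed column, $z'=z+(-\omega,\pm\omega)$ by Lemma \ref{strand}, and the depth drops by
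$2$ or $0$. The link lies in the segment or square spanned by $z$ and $z'$.

Suppose that $d(z)\geq2$ and $m_2(z)\leq\mu_2-3\omega$. On this segment or square, $m_4$ is
largest at the top left, where $d\geq d(z)-2$, and we also have $m_2\leq m_2(z)+\omega$. So as
long as we stay in $\Omega$, the link lies in the wedge and persists in the $\alpha'$-picture.
Moreover $m_2(z')<m_2(z)$, because $Q>1$.

Our starting corner satisfies both conditions, and has depth at most
$2\epsilon\omega'/\omega+O(1)$. At least $(1-P)k-1$ out of any $k$ consecutive columns are plain.
So we reach a corner $z$ of depth $0$ after moving at most $(\epsilon\omega'+O(\omega))/(1-P)$
in each coordinate. This keeps us inside $\Omega$.

Now $\mu_4\leq m_4(z)<\mu_4+\omega$ and $m_2(z)\leq\mu_2-3\omega$. The identity $m_2+m_4=2y-1$ shows
that $z$ lies below $y=y_*$. On the vertical segment from $z$ up to this line we have
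$m_4\geq\mu_4$, and hence $m_2<\mu_2$. No switched line of family $2$ crosses the segment. Its
$\alpha$-good edges are exactly those crossed by faint lines of family $4$, and all these lines
are switched. So the segment has no $\alpha'$-good edge. Its top endpoint has $m_2<\mu_2$, and so
lies on $R_-$.
\endproof

Reflection in the $y$-axis, as in \S\ref{symm}, swaps families $2$ and $4$, swaps the two types
of vertical line, and preserves the types of the horizontal lines. So Lemma \ref{left} has a
mirror image. Its {\it mirror corners\/} are the intersections of type $2$ vertical lines with
type $1$ horizontal lines, their depth is defined using $\mu_2-m_2$, and those of even depth
near the origin are linked to $R_+$.

\head{The End of the Proof}
Let $\Gamma$ be the $\alpha$-strand through the basic tile. Consider the two bands between
$\Gamma$ and $\Gamma\pm(0,\omega)$. Each band contains one corner on the type $1$ vertical line nearest
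the origin, and one mirror corner on the nearest type $2$ vertical line. These two points are
linked: run vertically until close to $\Gamma$, follow alongside $\Gamma$, and run vertically
again. All this happens within $10\omega$ of the origin, where the pictures agree.

The corners in the two bands have depths of opposite parity, and so do the mirror corners. Thus,
in the $\alpha'$-picture, one of the bands has its corner linked to $R_-$, and one has its corner
linked to $R_+$. If these were the same band, we would have a loop meeting the $\alpha'$-paths only
once, at $e_*$. This is impossible, since a closed or properly embedded path crosses a loop an even
number of times. So the bands are different, and we get a loop meeting the $\alpha'$-paths exactly
twice, once at $e_*$ and once on $\Gamma$ near the origin. By the same parity principle, both
crossings belong to a single $\alpha'$-path. This path passes through the basic tile, and it is a
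strand by Lemma \ref{apex}. The Snake Lemma is proved.

\subsection{Taking the Limit}

Choose any $\alpha_0=r_0/\omega_0\in(0,1/2)$ with $\omega_0$ odd, and a small compact interval
$I\subset(0,1)$ with $2\alpha_0$ in its interior. Choose $\alpha_n=r_n/\omega_n$ inductively so that
$$r_{n+1}\omega_n-r_n\omega_{n+1}=1,\qquad\omega_{n+1}\ {\rm is\ odd},\qquad
\omega_{n+1}/\omega_n\to\infty.$$
This is possible because the solutions $\omega_{n+1}$ of the first equation form a progression with
odd step $\omega_n$. Take all the ratios large enough that $2\alpha_n\in I$ and the Snake Lemma applies.
The limit $\alpha$ satisfies $0<\omega_n\alpha-r_n\to0$, so $P=2\alpha$ is irrational. Such parameters
$P$ are dense.

Start with one live $\omega_0$-cell in $0<t<1$. Inside each chosen $\omega_n$-cell, choose
$\lceil c(\omega_{n+1}/\omega_n)^3\rceil$ live $\omega_{n+1}$-cells as in the Snake Lemma. Let $Y$ be the
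compact set of offsets lying in a chosen cell of every generation. Let $\nu$ be the probability measure
on $Y$ which gives equal weight to the cells of each generation. A cell of generation $n$ has measure at
most $c^{-n}(\omega_0/\omega_n)^3$.

A ball of radius $\rho\in[1/\omega_{n+1},1/\omega_n)$ meets $O(\rho^3\omega_{n+1}^3)$ cells of generation
$n+1$. So its measure is $O(c^{-n}\rho^3)$, with a constant depending on $c$ and $\omega_0$. Since
$n=o(\log\omega_n)$, this is $\rho^{3-o(1)}$. The mass distribution principle [{\bf F}, \S 4.1] gives
$\dim Y=3$.

Delete from $Y$ the countably many planes on which some mass, or some $\xi(x)$, is an integer for the
parameter $P$. The dimension is still $3$. For any remaining offset, the $\alpha_n$-pictures converge on
finite sets to the $\alpha$-picture. Each of them has an infinite path through the basic tile, so the limit
does too. Hence $\dim B_P=3$. This completes the proof of Theorem \ref{dim}.

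\section{References}

\noindent
[{\bf F}] K. Falconer, {\it Fractal Geometry: Mathematical Foundations and Applications\/}, Wiley (1990).
\newline
[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps arising from corner percolation\/},
Invent. Math. {\bf 191} (2013) 255--320.
\newline
[{\bf He}] M. Herman, {\it Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des
rotations\/}, Publ. Math. IH\'ES {\bf 49} (1979) 5--233.
\newline
[{\bf K}] A. Ya. Khinchin, {\it Continued Fractions\/}, University of Chicago Press (1964).
\newline
[{\bf P}] G. Pete, {\it Corner percolation on $\Z^2$ and the square root of $17$\/}, Ann. Probab. {\bf 36}
(2008) 1711--1747.
\newline
[{\bf Sch}] W. M. Schmidt, {\it Diophantine Approximation\/}, Lecture Notes in Math. {\bf 785}, Springer (1980).
\newline
[{\bf S1}] R. E. Schwartz, {\it Introducing the plaid model\/}, arXiv:1506.01202 (2015).
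\newline
[{\bf S2}] R. E. Schwartz, {\it Unbounded orbits for the plaid model\/}, arXiv:1507.03284 (2015).
\newline
[{\bf S3}] R. E. Schwartz, {\it The plaid model and outer billiards on kites\/}, arXiv:1511.09091 (2015).
\newline
[{\bf S4}] R. E. Schwartz, {\it The Plaid Model\/}, Annals of Math. Studies {\bf 198} (2019).
\newline
[{\bf S5}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of Math. Studies {\bf 171} (2009).

\end{document}
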